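\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\cx{{\mathbb C}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{State transfer in linear time on unweighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perfect state transfer over long distances is impossible in unweighted graphs of bounded degree, and the known ways of approaching it quickly use edge weights or potentials. We show that neither is needed. For every $\epsilon>0$ and all large $d$, deleting $O(\log d)$ leaves from a comb gives an unweighted tree of maximum degree three whose quantum walk moves a state between two vertices at distance $d$, with amplitude greater than $1-\epsilon$, at time $3d/\sqrt5$. This time does not depend on $\epsilon$, and is optimal up to a constant factor. We also give unweighted trees of bounded degree with size and transfer time at most $d^{1+\eta}$ and error at most $\exp(-d^c)$. Finally, we show that in bounded degree the error at time $t$ cannot be smaller than $\exp(-O(t^4))$.
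\end{abstract}

\section{Introduction and preliminary definitions}

Let $X$ be a graph with adjacency matrix $A$. If the vertices of $X$ are qubits and its edges are couplings of equal strength, then a single excitation evolves by the continuous-time quantum walk
\[U(t)=\exp(itA).\]
Bose \cite{Bose} proposed using such an unmodulated network as a wire: one places a state at one vertex, waits, and collects it at another.

\begin{definition}
The \emph{amplitude} from $u$ to $v$ at time $t$ is $|U(t)_{u,v}|$, and the \emph{error} is $1-|U(t)_{u,v}|$. State transfer from $u$ to $v$ is \emph{perfect} if the error is zero at some time, and \emph{pretty good} if the infimum of the error over all times is zero.
\end{definition}

A useful wire of length $d$ should have small error, bounded degree, and size and transfer time linear in $d$. The results on unweighted graphs have been discouraging. For each bound on the degree, only finitely many connected graphs have perfect state transfer \cite{Godsil}, and no tree on more than three vertices does \cite{CJS}. Perfect state transfer at distance $d$ needs $\Omega(d^3)$ edges \cite{Coutinho} and degree $\Omega(d)$, which led Kay \cite{Kay} to suggest that uniformly coupled networks are not a plausible way to cover long distances. Infinitely many paths have pretty good state transfer \cite{GKSS}, but the proof gives no bound on the time. Peak state transfer, introduced by Coutinho, Guo and Schmeits \cite{CGS} with the aim of building a cheap long wire, happens at a known time. Their main family has transfer probability tending to $\pi/4$, and $\Omega(d^3)$ edges are again necessary \cite{OH}.

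The usual remedy is to allow weights. A path with all its weights engineered has perfect state transfer \cite{CDEL}, at time about $\pi d/4$ when the largest weight is $1$. One can instead perturb a graph in a few places. Godsil, Guo, Kempton and Lippner \cite{GGKL} add one weighted edge and two loops to a strongly regular graph, and obtain pretty good state transfer in general and perfect state transfer in infinite families. Small error with a bound on the time can be obtained from weak edges \cite{Wojcik,KT} or heavy loops \cite{CMF,LS}. In particular, Lippner and Shi \cite{LS} reach error $\epsilon$ on a path in time $O(d/\epsilon)$, using two loops of weight $O(\sqrt d/\epsilon)$. Weighting two edges at each end of a path gives fidelity about $0.99$ in linear time \cite{ABCVV}.

In this paper we show that all of the requirements can be met with no weights at all. The \emph{comb} of length $d$ is obtained from a path of length $d$ by attaching one leaf to each vertex.

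\begin{theorem}\label{main:linear}
Let $\tau\ge3/\sqrt5$ and $\epsilon>0$. There is a constant $C$ such that the following holds for all sufficiently large $d$. Let $u$ and $v$ be the ends of the path in the comb of length $d$. Then we can delete a set of leaves, each within distance $C\log d$ of $u$ or $v$, so that in the resulting tree
\[|U(\tau d)_{u,v}|>1-\epsilon.\]
\end{theorem}

These trees have maximum degree three and at most $2d+2$ vertices, and they are induced subgraphs of the square lattice. We know of no earlier family of unweighted graphs of bounded degree in which the error tends to zero at a time polynomial in the distance. With slightly more time and a larger bound on the degree, the error can be made extremely small.

\begin{theorem}\label{main:exp}
For every $\eta>0$ there are $\Delta$ and $c>0$ such that the following holds for all sufficiently large $d$. There is a tree with maximum degree at most $\Delta$ and at most $d^{1+\eta}$ vertices, containing vertices $u,v$ at distance at least $d$, in which
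\[|U(d^{1+\eta})_{u,v}|\ge1-\exp(-d^c).\]
\end{theorem}

Thus error $\epsilon$ at distance at least $d$ is possible in time $O(d^{1+\eta}+\log^{C}(1/\epsilon))$, where $C$ depends on $\eta$. A linear term in $d$ and a power of $\log(1/\epsilon)$ are both necessary.

\begin{theorem}\label{main:lower}
Let $u$ and $v$ be at distance $d$ in a connected graph $X$, and let $t>0$.
\begin{enumerate}[(a)]
\item If $X$ is a tree, then $t\ge\frac d2|U(t)_{u,v}|^2$.
\item If $X$ has maximum degree $\Delta$ and $d>2\Delta$, then $1-|U(t)_{u,v}|\ge\exp(-C(t+1)^4)$, where $C$ depends only on $\Delta$.
\end{enumerate}
\end{theorem}

The difficulty is that an unweighted graph has no weak edges. A state at a vertex is spread over a wide range of eigenvalues, and its components travel at different speeds. Childs \cite{Childs} meets this problem in his universal graphs of degree three, and deals with it by discarding all but a small part of the state. We have to keep nearly all of it. For Theorem \ref{main:linear}, we first trap the state at finitely many eigenvalues. We then show that patterns of leaves can act independently, and essentially arbitrarily, at each of them. This lets us release each component with its own delay and phase, so that all of them arrive together. Each is released as a nearly time-symmetric pulse, which the mirror image of the sender absorbs; in a setting with time-dependent control, this last idea is due to Cirac, Zoller, Kimble and Mabuchi \cite{CZKM}.

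Section \ref{sec:transfer} collects standard identities for transfer matrices. Section \ref{sec:density} proves the density result, and Section \ref{sec:perturb} uses it to build the ends of the comb. Theorems \ref{main:linear}, \ref{main:exp} and \ref{main:lower} are proved in Sections \ref{sec:linear}, \ref{sec:exp} and \ref{sec:lower}, respectively.

\section{Transfer matrices}\label{sec:transfer}

We write $\phi(X,\lambda)$ for the characteristic polynomial of $X$, and $A=\sum_\theta\theta E_\theta$ for the spectral decomposition. Let $X$ be a tree with a distinguished path $1,\dots,n$, which we call the \emph{spine}. The components left on deleting the spine are \emph{branches}. The \emph{coefficient} of the spine vertex $y$ is
\[a_y(\lambda)=\lambda-\sum_Y\frac{\phi(Y\setminus o_Y,\lambda)}{\phi(Y,\lambda)},\]
where $Y$ runs over the branches adjacent to $y$, and $o_Y$ is the neighbour of $y$ in $Y$. Each quotient is a diagonal entry of a resolvent, so $a_y'\ge1$ on the real line, away from the poles.

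Suppose that $\lambda$ is not an eigenvalue of a branch. Eliminating the branches turns the eigenvalue equation into
\begin{equation}\label{eq:rec}
\Psi_y=T(a_y)\Psi_{y-1},\qquad \Psi_y=\pmat{\psi_{y+1}\\ \psi_y},\qquad T(a)=\pmat{a&-1\\1&0},
\end{equation}
with $\psi_0=\psi_{n+1}=0$. The \emph{principal solution} of \eqref{eq:rec} is the one with $\Psi_0=e_1=(1,0)^T$. Let $\chi(\lambda)$ be its value $\psi_{n+1}$. By Cramer's rule, $(\lambda I-A)^{-1}_{1,n}=1/\chi(\lambda)$. Hence a simple zero $\theta$ of $\chi$ is an eigenvalue, and
\begin{equation}\label{eq:residue}
(E_\theta)_{1,n}=1/\chi'(\theta).
\end{equation}

If $\psi$ and $\tilde\psi$ are solutions of \eqref{eq:rec}, and $\psi$ is differentiable in $\lambda$, then induction on $n$ gives the Christoffel--Darboux identity
\begin{equation}\label{eq:cd}
\det(\Psi_n',\tilde\Psi_n)=\det(\Psi_0',\tilde\Psi_0)+\sum_{y=1}^na_y'\psi_y\tilde\psi_y.
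\end{equation}

For a word $w=w_1\cdots w_n$ of non-negative integers, let $X(w)$ be the tree with $w_y$ leaves attached to the spine vertex $y$. Here $a_y=\lambda-w_y/\lambda$, and we put $T_w(\lambda)=T(a_n)\cdots T(a_1)$. We write $|w|=n$, and $\overline w$ for the reverse of $w$. Since $T(a)^{-1}=\sigma T(a)\sigma$, we have
\begin{equation}\label{eq:reverse}
T_{\overline w}=\sigma T_w^{-1}\sigma,\qquad\text{where }\sigma=\pmat{0&1\\1&0}.
\end{equation}

Finally, for $0<k<\pi$ we identify $\re^2$ with $\cx$ by the Pr\"ufer coordinate
\[Z_k(p,q)=\frac{p-e^{-ik}q}{\sqrt{\sin k}}.\]
This real-linear map has determinant $1$, and it turns $T(2\cos k)$ into multiplication by $e^{ik}$. Direct calculation gives
\begin{equation}\label{eq:Z}
\im\bigl(e^{ik}Z_k(p,q)\bigr)=p\sqrt{\sin k},\qquad
\im\bigl(e^{ik}Z_k(p,q)Z_k(\tilde p,\tilde q)\bigr)=p\tilde p-q\tilde q.
\end{equation}

\section{Density of transfer matrices}\label{sec:density}

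Until Section \ref{sec:exp}, all words are over $\{0,1\}$. Let $\omega_1,\dots,\omega_K$ be distinct numbers in $(1,\sqrt5)$. On this interval define $k(\lambda)\in(0,\pi/2)$ by $\lambda-1/\lambda=2\cos k$, and put $k_r=k(\omega_r)$.

\begin{lemma}\label{lem:dense}
For any $G_1,\dots,G_K\in\SL_2(\re)$ there is a sequence of non-empty words $w$ along which $T_w(\omega_r)\to G_r$ and $e^{ik_r|w|}\to1$ for every $r$.
\end{lemma}

\proof
Let $\mathcal G=\SL_2(\re)^K$ and let $\mathbb T$ be the unit circle. Let $\tilde\Gamma$ be the closure in $\mathcal G\times\mathbb T^K$ of the semigroup of elements
\[g(w)=\bigl((T_w(\omega_r))_r,\ (e^{ik_r|w|})_r\bigr).\]
The traces of $T_1(\omega_r)$ and $T_{10}(\omega_r)$ are $\omega_r-1/\omega_r$ and $\omega_r^2-3$, and both lie in $(-2,2)$. So each of $g(1)$ and $g(10)$ lies in a compact subgroup, and its inverse is a limit of its positive powers. Then $g(0)$ is also invertible in $\tilde\Gamma$, so $\tilde\Gamma$ is a group. Its projection $\Gamma$ to $\mathcal G$ is a closed subgroup, since $\mathbb T^K$ is compact.

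Consider the adjoint action of $\Gamma$ on the $K$ summands of $\mathfrak{sl}_2(\re)^K$. We have
\[T_0T_1^{-1}=\pmat{1&1/\lambda\\0&1},\qquad T_1^{-1}T_0=\pmat{1&0\\-1/\lambda&1}.\]
The logarithms of these unipotent matrices generate $\mathfrak{sl}_2(\re)$. So an invariant subspace of a summand is an ideal, and each summand is irreducible. The summands are pairwise non-isomorphic, because $T_1$ acts on the $r$th with trace $(\omega_r-1/\omega_r)^2-1$. The Lie algebra of $\Gamma$ is invariant, and is therefore the sum of some of the summands.

Fix $r$ and put $x=\omega_r^2$. If $T_{10}(\omega_r)$ has finite order, then $x-3=\zeta+\zeta^{-1}$ for a root of unity $\zeta\ne\pm1$. So $x$ is an algebraic integer whose conjugates all exceed $1$, and it is not a unit. If $T_1(\omega_r)$ also has finite order, then $x+1/x$ is an algebraic integer, so $x$ is a unit, which is a contradiction. Hence one of the two matrices has infinite order. The corresponding element of $\Gamma$ generates a subgroup whose closure is a compact Lie group with infinite image in the $r$th factor. So the Lie algebra of $\Gamma$ projects non-trivially to every summand. It is therefore the whole Lie algebra, and $\Gamma=\mathcal G$ since $\mathcal G$ is connected.

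Finally, $\mathcal G$ is perfect, so the commutators in $\tilde\Gamma$ generate $\mathcal G\times\{1\}$.
\qed

We use this to make solutions decay at the same rate at all of the $\omega_r$.

\begin{lemma}\label{lem:steer}
There is a number $\ell$, depending only on $\omega_1,\dots,\omega_K$, with the following property. For any non-zero $\xi_1,\dots,\xi_K\in\re^2$ there are non-empty words $B_1,B_2,\dots$ of length at most $\ell$ such that, for all $m$ and $r$,
\[\tfrac12|\xi_r|\le2^m\,|T_{B_1\cdots B_m}(\omega_r)\xi_r|\le2|\xi_r|.\]
\end{lemma}

\proof
Let $\mathcal K$ be the compact set of $K$-tuples of vectors with lengths in $[1/2,2]$. By Lemma \ref{lem:dense}, for each point of $\mathcal K$ there is a word $B$ such that $(2T_B(\omega_r))_r$ maps a neighbourhood of that point into $\mathcal K$. Finitely many such neighbourhoods cover $\mathcal K$. Start from $(\xi_r/|\xi_r|)_r$ and apply the corresponding words in turn.
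\qed

Given a word $B_0$ and a non-zero vector $\xi$, apply Lemma \ref{lem:steer} to the vectors $\xi_r=T_{B_0}(\omega_r)\xi$. We call the infinite word $B_0B_1B_2\cdots$ a \emph{trap} for $\xi$. If $\psi$ is the solution along this word with $\lambda=\omega_r$ and $\Psi_0=\xi$, we put
\[\kappa_r=\sum_{y\ge1}a_y'(\omega_r)\psi_y^2.\]
This sum is positive, and the terms after $B_0$ contribute at most $C|\xi_r|^2$, where $C$ depends only on $\ell$.

We can now choose the $\omega_r$. We need one fact about the operators $\varphi_j\mapsto\varphi_{j+1}+\varphi_{j-1}+q_j\varphi_j$ on $\ell^2(\ints)$: \emph{there are periodic sequences $q_j\in\{0,1\}$ for which the spectrum has arbitrarily small Lebesgue measure}. This follows from the theorem of S\"ut\H{o} \cite{Suto1,Suto2} that, if $\Sigma_n$ is the spectrum when the period is the $n$th Fibonacci word, then the compact sets $\Sigma_n\cup\Sigma_{n+1}$ decrease to a set of measure zero.

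\begin{lemma}\label{lem:trap}
For every $\epsilon>0$ there are distinct $\omega_1,\dots,\omega_K\in(1,\sqrt5)$ and a trap for $e_1$ such that $\sum_r2/\kappa_r>1-\epsilon$.
\end{lemma}

\proof
In the infinite tree $X(q_10q_20\cdots)$, the odd spine vertices form a colour class. On this class $A^2$ acts as the Jacobi operator
\begin{equation}\label{eq:square}
(H\varphi)_j=\varphi_{j+1}+\varphi_{j-1}+(2+q_j)\varphi_j\quad(j\ge1),\qquad\varphi_0:=-\varphi_1.
\end{equation}
If every $q_j$ is $1$, then $H$ is $3I$ plus the adjacency operator of $\ints$, restricted to the sequences with $\varphi_{1-j}=-\varphi_j$. So its spectral measure $\mu$ at the first vertex is absolutely continuous and supported on $[1,5]$.

Choose a periodic sequence for which the two-sided version of \eqref{eq:square} has spectrum $\Sigma$ with $\mu(\Sigma)<\epsilon$. Let $q$ consist of $n$ ones followed by this periodic sequence. As $n\to\infty$, the spectral measure of $H$ at the first vertex converges weakly to $\mu$. So for large $n$ it gives mass more than $1-\epsilon$ to the open set $(1,5)\setminus\Sigma$. The essential spectrum of $H$ is $\Sigma$. Hence finitely many eigenvalues $\omega_1^2,\dots,\omega_K^2$ in $(1,5)$ carry mass more than $1-\epsilon$.

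If $\varphi$ is the eigenvector for $\omega_r^2$ with $\varphi_1=1$, then the mass at $\omega_r^2$ is $1/\|\varphi\|^2$. The vector $\varphi+A\varphi/\omega_r$ is an eigenvector of $A$ whose restriction to the spine is the principal solution $\psi$. Computing its norm in two ways gives $2\|\varphi\|^2=\sum a_y'\psi_y^2$. Let $B_0$ be a long initial segment of $q_10q_20\cdots$, and extend it to a trap for $e_1$. Then $\kappa_r\le2\|\varphi\|^2+C|\xi_r|^2$, and $\xi_r\to0$ as $|B_0|\to\infty$. The lemma follows.
\qed

\section{Perturbations of logarithmic size}\label{sec:perturb}

We now study words of length $O(\log d)$ at the points $\lambda=\omega_r+z/d$. Limits are taken as $d\to\infty$, and are uniform for $z$ in compact subsets of $\cx$. Put
\[S(z)=\pmat{1&z\\0&1}.\]
For $c>0$, the matrix $S(cz)$ is conjugate to $S(z)$ by a constant matrix in $\SL_2(\re)$.

\begin{lemma}\label{lem:scale}
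Let $B_0B_1\cdots$ be a trap for $\xi$, and choose $\xi^*\in\re^2$ with $\det(\xi^*,\xi)=1$. Let $V_d=B_0\cdots B_m$, where $m=\lfloor\log_4d\rfloor$. Then there is a bounded family of matrices $G_{r,d}\in\SL_2(\re)$ such that
\[T_{V_d}(\omega_r+z/d)\pmat{d^{-1/2}\xi^*&d^{1/2}\xi}=G_{r,d}\,S(\kappa_rz)+o(1).\]
\end{lemma}

\proof
Fix $r$, and let $\psi$ and $\psi^*$ be the solutions at $\omega_r$ that start from $\xi$ and $\xi^*$. At the end of each block $B_j$, take the positively oriented orthonormal basis whose first vector points along $\Psi$. In these bases the matrix of each block is bounded and upper triangular, with determinant $1$. By Lemma \ref{lem:steer}, the product of $s$ consecutive upper left entries is within a factor $4$ of $2^{-s}$. The off-diagonal entry of a product of $s$ consecutive blocks is therefore $O(\sum_{j\le s}2^{j-s}2^j)=O(2^s)$. So any subword that contains exactly $s$ whole blocks has a transfer matrix of norm $O(2^s)$ at $\omega_r$. In particular, $\psi_y\psi_y^*=O(1)$.

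Write $F=T_{V_d}(\omega_r)$ and $F'=T'_{V_d}(\omega_r)$. Moving $\lambda$ by $z/d$ changes each of the $O(m)$ factors by $O(1/d)$. Expanding the product and using the bound on subwords, we get
\[F'=O(m2^m),\qquad T_{V_d}(\omega_r+z/d)=F+\frac zdF'+O(m^22^m/d^2).\]
Let $G_{r,d}=F\pmat{d^{-1/2}\xi^*&d^{1/2}\xi}$. It has determinant $1$, and it is bounded because $2^m\le\sqrt d<2^{m+1}$. By \eqref{eq:cd}, with sums over the letters of $V_d$,
\[F'\xi=\Bigl(\sum a_y'\psi_y^2\Bigr)F\xi^*-\Bigl(\sum a_y'\psi_y\psi^*_y\Bigr)F\xi=(\kappa_r+o(1))F\xi^*+O(m)F\xi.\]
So the two columns in the statement are $G_{r,d}e_1+o(1)$ and $G_{r,d}(\kappa_rze_1+e_2)+o(1)$.
\qed

Call a complex polynomial $D$ \emph{admissible} if its zeros lie in the open lower half-plane and $\int_\re|D(z)|^{-2}dz=\pi$. The next lemma is a form of the classical correspondence between such polynomials and Jacobi matrices.

\begin{lemma}\label{lem:factor}
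Let $D=P+iQ$ be admissible of degree $N$, where $P$ and $Q$ are real polynomials. Then there are $M_1,\dots,M_N\in\SL_2(\re)$ such that
\[\pmat{P(z)\\Q(z)}=M_NS(z)M_{N-1}\cdots S(z)M_1\pmat{z\\1}.\]
\end{lemma}

\proof
After a rotation we may assume that $D$ has positive leading coefficient. By the Hermite--Biehler theorem, $P$ and $Q$ have degrees $N$ and $N-1$, positive leading coefficients, and strictly interlacing real zeros. If $N>1$, division gives $P=(cz+b)Q-\tilde Q$, where $c>0$ and $(Q,\tilde Q)$ is a pair of the same kind. Thus $(P,Q)^T=S(cz)T(b)(Q,\tilde Q)^T$. By induction,
\[(P,Q)^T=\rho M(z)(z,1)^T,\]
where $\rho>0$ and $M(z)$ is a product of the required form.

To find $\rho$, put $(P^*,Q^*)^T=-\rho M(z)e_1$ and $D^*=P^*+iQ^*$. Then $PQ^*-QP^*=\rho^2$, so $\im(D^*/D)=\rho^2|D|^{-2}$ on $\re$. The entries of $M(z)$ have degree less than $N$, so $D^*/D=-1/z+O(z^{-2})$ at infinity. Integrating around the upper half-plane gives $\int_\re\im(D^*/D)=\pi$. Hence $\rho=1$.
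\qed

\begin{theorem}\label{thm:shape}
Fix a trap for $e_1$ and an integer $N\ge1$. There is a constant $C$ such that every infinite set of positive integers has an infinite subset $\mathcal D$ with the following property. For any admissible $D_1,\dots,D_K$ of degree $N$ there are words $W_d$ of length at most $C\log d$ such that, for each $r$, as $d\to\infty$ in $\mathcal D$:
\begin{enumerate}[(a)]
\item $\sqrt d\,T_{W_d}(\omega_r+z/d)e_1$ converges to the real polynomial vector $p_r(z)$ that satisfies $Z_{k_r}(p_r(z))=\sqrt{\kappa_r}\,D_r(z)$ for real $z$;
\item $e^{ik_r|W_d|}$ converges to a limit that does not depend on $D_1,\dots,D_K$.
\end{enumerate}
\end{theorem}

\proof
Let $V_d$ be the words of Lemma \ref{lem:scale} for the given trap. Let $Y_d$ be those for a trap for $(1,1)^T$, whose sums we denote by $\tilde\kappa_r$; here we take $\xi^*=(1/2,-1/2)^T$. Choose $\mathcal D$ so that both families of matrices $G_{r,d}$ converge, to $G_r$ and $\tilde G_r$ say, and so that $e^{ik_r|V_d|}$ and $e^{ik_r|Y_d|}$ converge. We use three kinds of word.

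First,
\[\sqrt d\,T_{V_d}(\omega_r+z/d)e_1\to G_r(\kappa_rz,1)^T,\]
which is the image of $\sqrt{\kappa_r}\,(z,1)^T$ under a constant matrix in $\SL_2(\re)$.

Second, the vectors $(1/2,-1/2)^T$ and $(1,1)^T$ are eigenvectors of $\sigma$, with eigenvalues $-1$ and $1$. Let $J$ be the diagonal matrix with these entries. By \eqref{eq:reverse} and Lemma \ref{lem:scale}, the matrix of the word $\overline{Y_d}Y_d$ at $\omega_r+z/d$ is
\[T_{Y_d}\sigma T_{Y_d}^{-1}\sigma\to\tilde G_rS(\tilde\kappa_rz)JS(-\tilde\kappa_rz)\tilde G_r^{-1}\sigma=\tilde G_rS(2\tilde\kappa_rz)J\tilde G_r^{-1}\sigma.\]
This is $S(z)$, multiplied on each side by a constant matrix in $\SL_2(\re)$.

Third, any $K$-tuple of constant matrices in $\SL_2(\re)$ is the limit of $(T_{w_d}(\omega_r+z/d))_r$ for some words $w_d$ with $|w_d|\le\log d$ and $e^{ik_r|w_d|}\to1$. To obtain them, run through the sequence in Lemma \ref{lem:dense} slowly enough.

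Let $W_d$ consist of $V_d$ and then $N-1$ copies of $\overline{Y_d}Y_d$, with a word of the third kind after each of these $N$ pieces. By Lemma \ref{lem:factor}, and since $Z_{k_r}$ has determinant $1$, the words of the third kind can be chosen so that (a) holds. They do not affect the limit in (b).
\qed

\section{State transfer in linear time}\label{sec:linear}

In this section we prove Theorem \ref{main:linear}, with $4\epsilon$ in place of $\epsilon$. Take the $\omega_r$ and the trap from Lemma \ref{lem:trap}. The time per unit length that the comb takes to carry the component at $\omega_r$ is $\tau_r=-k'(\omega_r)$. With $x=\omega_r^2\in(1,5)$ we have
\[\tau_r^2=\frac{(x+1)^2}{x(6x-x^2-1)}<\frac95,\]
because $9x(6x-x^2-1)-5(x+1)^2=(5-x)(9x^2-4x-1)>0$. So $s_r=(\tau-\tau_r)/2$ is positive. We will make each end of the comb delay this component by $s_rd$. Put
\[D_r(z)=C_re^{i\delta_r}\left(1-\frac{is_rz}N\right)^N,\]
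where $C_r>0$ is chosen to make $D_r$ admissible, and $\delta_r$ is real. Given a real number $\alpha_r$, put
\[\Theta_r(z)=\alpha_r-\tau_rz+2\arg D_r(z)=\alpha_r+2\delta_r-\tau_rz-2N\arctan(s_rz/N).\]
Let $\mathcal Z_r$ be the set of real $z$ with $|z|\le N^{3/5}$ and $\Theta_r(z)\in\pi\ints$.

\begin{lemma}\label{lem:sum}
As $N\to\infty$, uniformly in $\alpha_r$ and $\delta_r$,
\[\sum_{z\in\mathcal Z_r}\frac{\exp i(\tau z+\Theta_r(z)-\alpha_r-2\delta_r)}{|D_r(z)|^2\,|\Theta_r'(z)|}\to1.\]
\end{lemma}

\proof
For $|z|\le N^{3/5}$ the exponent is $O(|z|^3/N^2)=O(N^{-1/5})$, and $\Theta_r'=-\tau+o(1)$. So consecutive points of $\mathcal Z_r$ are $\pi/\tau+o(1)$ apart. Up to a factor $1+o(1)$, the sum is therefore a Riemann sum over $[-N^{3/5},N^{3/5}]$ for the probability density $1/(\pi|D_r|^2)$. This density is proportional to $(1+s_r^2z^2/N^2)^{-N}$. It is even and unimodal, with maximum $O(N^{-1/2})$ and variance $O(N)$. So the Riemann sum is within $O(N^{-1/2})$ of the integral, which tends to $1$ by Chebyshev's inequality.
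\qed

\medskip
\noindent\emph{Proof of Theorem \ref{main:linear}.}
Fix $N$ so that the sums in Lemma \ref{lem:sum} have real part greater than $1-\epsilon$. Take $C$ from Theorem \ref{thm:shape}, and suppose that the conclusion fails for infinitely many $d$. Among these choose $\mathcal D$ as in Theorem \ref{thm:shape}. Passing to a subset, we may assume that $\gamma=i^d$ is constant on $\mathcal D$, that $e^{ik_rd}$ converges, and that $e^{i\tau d\omega_r}$ converges to some $e^{i\beta_r}$.

Let $W_d$ be the words for $D_1,\dots,D_K$, and consider the tree
\[X(W_d\,1^n\,\overline{W_d}),\qquad n=d+1-2|W_d|.\]
It is obtained from the comb in the way required. By Theorem \ref{thm:shape}(b), $e^{i(n+1)k_r}$ converges to a limit $e^{i\alpha_r}$ that does not depend on the $\delta_r$. So we may choose $\delta_r$ such that
\begin{equation}\label{eq:phase}
-e^{i(\alpha_r+\beta_r+2\delta_r)}=\gamma.
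\end{equation}

Put $\Psi=T_{W_d}e_1$. By \eqref{eq:reverse} and \eqref{eq:Z}, for real $\lambda$ near $\omega_r$,
\[\chi(\lambda)=e_1^T\sigma T_{W_d}^{-1}\sigma T_1^n\Psi=\det(\Psi,\sigma T_1^n\Psi)=\im\bigl(e^{i(n+1)k}Z_k(\Psi)^2\bigr).\]
Since $(n+1)k(\omega_r+z/d)=(n+1)k_r-\tau_rz+o(1)$, Theorem \ref{thm:shape}(a) gives
\[d\,\chi(\omega_r+z/d)\to\kappa_r|D_r(z)|^2\sin\Theta_r(z)\]
for real $z$. Writing the imaginary part as a difference of two analytic functions, we see that the left side converges locally uniformly in $\cx$. So its derivative, which is $\chi'(\omega_r+z/d)$, converges too.

Each $z\in\mathcal Z_r$ is a simple zero of the limit. It gives a simple zero $\theta=\omega_r+(z+o(1))/d$ of $\chi$, and these zeros are distinct for large $d$. At such a point $\cos\Theta_r(z)=e^{-i\Theta_r(z)}$ and $\Theta_r'(z)<0$. So by \eqref{eq:residue},
\[e^{i\tau d\theta}(E_\theta)_{u,v}\to-\frac{\exp i(\beta_r+\tau z+\Theta_r(z))}{\kappa_r|D_r(z)|^2\,|\Theta_r'(z)|}.\]
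By \eqref{eq:phase} and the choice of $N$, for large $d$ these eigenvalues contribute more than $(1-\epsilon)\sum_r1/\kappa_r$ to the real part of $\bar\gamma\,U(\tau d)_{u,v}$.

The tree is bipartite, so $(E_{-\theta})_{u,v}=(-1)^d(E_\theta)_{u,v}$. As $\gamma^2=(-1)^d$, the eigenvalues $-\theta$ make the same contribution. The total exceeds $(1-\epsilon)^2>1-2\epsilon$, by Lemma \ref{lem:trap}. By the Cauchy--Schwarz inequality, $\sum_\theta|(E_\theta)_{u,v}|\le1$. So the remaining eigenvalues contribute less than $2\epsilon$ in absolute value, and $|U(\tau d)_{u,v}|>1-4\epsilon$ for all large $d\in\mathcal D$. This is a contradiction.
\qed

\section{Exponentially small error}\label{sec:exp}

In this section we prove Theorem \ref{main:exp}. We first confine the state to a small set of eigenvalues, and then move these eigenvalues very close to an arithmetic progression. For weighted paths, the idea of rounding eigenvalues to a progression appears in the work of Karbach and Stolze \cite{KS}. Here the small adjustments will come from changing the lengths of long branches.

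We may assume that $\eta<1$. Put $\delta=\eta/200$, and let $R$ be a large integer depending on $\eta$. Implied constants may depend on $R$, and $d$ is large. We write $f\asymp g$ if $f/g$ lies between two positive constants. Put
\[t=d^{1+\eta},\qquad L=\lceil d^\delta\rceil.\]
Let $b$ be the largest integer with $(R+2)^{2b}\le d^{1-9\delta}$. Since $R$ is large, $(R-4)^{2b}\ge d^{1-10\delta}$.

Say that a spine vertex has \emph{type $h$} if its branches are one leaf and one copy of $X(R^h)$, attached at an end of its spine. Here $R^h$ is the word with $h$ letters $R$. For $\lambda\in[0.9,2.3]$, define $\rho\in(0,1)$ by $\rho+1/\rho=R/\lambda-\lambda$. Since $R$ is large, the maximum $\rho_0$ of $\rho$ satisfies $\rho_0^2\le\rho\le\rho_0\le1/10$. Solving \eqref{eq:rec} along $X(R^h)$ shows that it has no eigenvalue in this interval, and that a vertex of type $h$ has coefficient
\[f_h(\lambda)=\lambda-\frac1\lambda+\rho\,\frac{1-\rho^{2h}}{1-\rho^{2h+2}}.\]
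Hence $1\le f_h'=O(1)$, and $f_L-f_h\asymp\rho^{2h}$ for $1\le h<L$.

Fix a closed interval $\mathcal I\subset[0.9,2.3]$, with $[1,\sqrt5]$ in its interior, on which $0<\lambda-1/\lambda+\rho<2$. In this section we define $k$ on $\mathcal I$ by $f_L=2\cos k$. Then $k$ lies in a fixed compact subinterval of $(0,\pi/2)$, and $1/2\le-k'=O(1)$.

For a non-vanishing vector $\Psi(\lambda)\in\re^2$, put
\[\nu(\Psi)=\det(\Psi',\Psi)/|\Psi|^2=-(\arg\Psi)'.\]
Suppose we apply to $\Psi$ a linear map of positive determinant which is bounded, along with its inverse and its derivative in $\lambda$. Then $\nu$ is multiplied by a factor $\asymp1$, and a term $O(1)$ is added. This applies in particular to $Z_k$.

\begin{lemma}\label{lem:filter}
There is a word $F$ over $\{0,1,R\}$ of length $O(L^2)$, beginning with $1$, and a set $\Omega\subseteq[1,\sqrt5]$, with the following properties.
\begin{enumerate}[(a)]
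\item $\Omega$ is a union of $O(L)$ intervals, of total length $O(d^{-1+10\delta})$.
\item If $\lambda\neq0$ is real and $|\lambda|\notin\Omega$, then the principal solution along $F$ has $|\psi_y|\ge2^L/d$ for some $y\le|F|+1$.
\item $\nu(T_Fe_1)=O(d^{1-\delta})$ on $\mathcal I$.
\end{enumerate}
\end{lemma}

\proof
Let $B=1^LR^b$, let $q=B(\overline BB)^L$, and let $F$ be obtained from $q$ by inserting a $0$ after each letter. Put $x=\lambda^2$ and $\varphi_j=\psi_{2j-1}$. As in \eqref{eq:square},
\[\varphi_{j+1}=(x-2-q_j)\varphi_j-\varphi_{j-1},\qquad\varphi_1=-\varphi_0=1,\qquad\psi_{2j}=(\varphi_j+\varphi_{j+1})/\lambda.\]
Let $P$ be the transfer matrix of $B$ for this recurrence, so that $Y=P\sigma P^{-1}\sigma$ is that of $\overline BB$. Put $v_j=Y^jP(1,-1)^T$. Then $v_{-1}=-\sigma v_0$ and $v_{j+1}=(\tr Y)v_j-v_{j-1}$. By induction,
\begin{equation}\label{eq:grow}
|v_{j+1}|\ge(|\tr Y|-1)|v_j|\quad\text{for all }j\ge0,\quad\text{if }|\tr Y|\ge2.
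\end{equation}
On $\mathcal I$ we have $|T_Fe_1|\asymp|v_L|$. So by \eqref{eq:cd}, for (c) it suffices to show that $\sum_j\varphi_j^2=O(d^{1-\delta})|v_L|^2$.

If $x>6$, then $|\varphi_j|$ at least doubles at each of the first $L$ steps. If $x\in(0,6]\setminus[1,5]$, then $|\varphi_j|$ never decreases, and it at least doubles at each letter $R$. This proves (b) and (c) when $x\notin[1,5]$.

Now let $x=3+2\cos\vartheta$, with $0\le\vartheta\le\pi$. The matrix $T(x-2-R)$ has eigenvalues $\mu$ and $1/\mu$, where $|\mu|\ge R-4$, with eigenvectors $(\mu,1)^T$ and $(1,\mu)^T$. In this basis $T(x-3)^{2L}$ has entries $m_{ij}=O(L)$, and $Y$ is
\[\pmat{\mu^{2b}m_{11}&m_{12}\\m_{21}&\mu^{-2b}m_{22}},\qquad\text{where }m_{11}=\frac{\im\bigl(e^{i(2L+1)\vartheta}(\mu-e^{-i\vartheta})^2\bigr)}{(\mu^2-1)\sin\vartheta}.\]
Let $\Omega$ be the set of $\lambda\in[1,\sqrt5]$ with $|\tr Y|\le3$. It has $O(L)$ components, since $\tr Y$ is a polynomial of degree $O(L)$. On $\Omega$ we have $\|Y\|=O(L)$ and $m_{11}=O(\mu^{-2b})=O(d^{-1+10\delta})$. The argument of $e^{i(2L+1)\vartheta}(\mu-e^{-i\vartheta})^2$ has derivative $2L+O(1)$ in $\vartheta$, and on $\Omega$ its sine is $O(d^{-1+10\delta})$. This proves (a).

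Every subword of $B$ or $\overline B$ has a transfer matrix of norm $O(L(R+2)^b)=O(\sqrt d)$, and the inverse has the same norm. So $1/|v_0|=O(\sqrt d)$, and (b) follows from \eqref{eq:grow}.

Finally, $|v_j|=O(L^2)|v_L|$ for $0\le j\le L$. If $|\tr Y|\ge2$, this follows from \eqref{eq:grow}. Otherwise it follows from $\|Y^{-n}\|=O(n\|Y\|)$ for $n\ge1$, which is a consequence of the Cayley--Hamilton theorem. Each of the $O(L^2)$ values of $\varphi$ is reached from some $v_j$ across part of $B$ or $\overline B$. Hence
\[\sum_j\varphi_j^2=O\bigl(L^8(R+2)^{2b}\bigr)|v_L|^2=O(d^{1-\delta})|v_L|^2,\]
which proves (c).
\qed

\begin{lemma}\label{lem:tune}
There is a constant $c_0>0$ with the following property. Let $d\le m\le d^{1+\delta}$, and let $\Lambda$ be a translate of $(2\pi/t)\ints$. Let $\Psi_0(\lambda)$ be smooth and non-vanishing on $\mathcal I$, with $|\nu(\Psi_0)|\le c_0m$. Then we can assign types in $\{1,\dots,L\}$ to $m$ consecutive spine vertices so that the solution starting from $\Psi_0$ satisfies:
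\begin{enumerate}[(a)]
\item every zero of $\psi_{m+1}$ in $\Omega$ is within $2^{-L}$ of $\Lambda$;
\item $\nu(\Psi_m)=O(m)$ on $\mathcal I$.
\end{enumerate}
\end{lemma}

\proof
Put $M=\lceil d^{12\delta}\rceil$ and $Q=M^7$, so that $m/t\le M^{-16}$ and $Q^2L=o(m)$. Let $h_0$ be the least integer with $\rho_0^{2h_0}\le M^{-10}$. We start with every vertex of type $L$. For $h=h_0,\dots,L-1$ in turn, at \emph{stage $h$} we change $Q$ vertices from type $L$ to type $h$. However they are chosen, the differences $V_y=a_y-f_L$ satisfy
\begin{equation}\label{eq:small}
\sum_y|V_y|=O(Q\rho_0^{2h_0})=O(M^{-3}).
\end{equation}

Let $\vartheta_y$ be the argument of $e^{ik}Z_k(\Psi_{y-1})$. By \eqref{eq:Z},
\[Z_k(\Psi_y)=e^{ik}Z_k(\Psi_{y-1})\left(1+\frac{V_y}{\sin k}\,e^{-i\vartheta_y}\sin\vartheta_y\right).\]
We take $\vartheta_1$ continuous in $\lambda$, and $\vartheta_{y+1}-\vartheta_y-k$ equal to the principal argument of the last factor. Put $\Phi=\vartheta_{m+1}$, so that $\psi_{m+1}=0$ exactly when $\Phi\in\pi\ints$. Let $\Phi_0=\vartheta_1+mk$ be the value of $\Phi$ before any change.

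By \eqref{eq:small}, we have $\Phi=\Phi_0+O(M^{-3})$, and $|\Psi_y|\asymp|\Psi_0|$ for all $y$. If $c_0$ is small, \eqref{eq:cd} then gives $\nu(\Psi_m)\asymp m$. This proves (b), and shows that $-\Phi'\asymp m$. For small $c_0$ we also have
\begin{equation}\label{eq:slope}
|\Phi_0'-mk'|=|\vartheta_1'|\le m|k'|/100.
\end{equation}

The derivative of $\vartheta_{y+1}$ with respect to $\vartheta_y$ is $1+O(|V_y|)$, and with respect to $V_y$ it is $-\sin^2\vartheta_y/\sin k+O(|V_y|)$. Label the vertex $y$ by its \emph{position} $s=m+1-y$, and put $\zeta_h=(f_L-f_h)/\sin k\asymp\rho^{2h}$. By the chain rule and \eqref{eq:small}, changing the vertex in position $s$ to type $h$ increases $\Phi$ by
\begin{equation}\label{eq:effect}
\zeta_h\bigl(\sin^2(\Phi_0-sk)+O(M^{-3})\bigr).
\end{equation}

Let $\mathcal J$ be the set of integers $j$ such that $|\Phi_0(\lambda)-j\pi|\le1$ for some $\lambda\in\Omega$. By Lemma \ref{lem:filter}(a), $|\mathcal J|=O(d^{11\delta})$, so $|\mathcal J|\le M$. Put $\Xi_h=\frac Q2\sum_{h\le g<L}\zeta_g$. Then $\Xi_{h_0}=O(M^{-3})$ and $\Xi_{h_0}'=O(QL)=o(m)$. So for each $j\in\mathcal J$ we can choose $\lambda_j\in\Lambda\cap\mathcal I$ with
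\[\Phi_0(\lambda_j)+\Xi_{h_0}(\lambda_j)-j\pi=O(m/t)=O(M^{-16}).\]
In particular $\Phi_0(\lambda_j)=j\pi+O(M^{-3})$. Writing $k_j=k(\lambda_j)$, we see from \eqref{eq:slope} that $|k_j-k_l|\ge3|j-l|/m$.

The following claim combines the method of Ingham \cite{Ingham} with random sampling.

\begin{claim}\label{claim}
Suppose that at most $QL$ positions have been used, and let $b_j=O(M^5)$ for $j\in\mathcal J$. Then there is a set $\mathcal S$ of $Q$ unused positions such that $\sum_{s\in\mathcal S}\cos2k_js=b_j+O(M^4)$ for all $j\in\mathcal J$.
\end{claim}

\proof
We use Fej\'er's identity
\[\frac2m\sum_{s=1}^m\Bigl(1-\frac sm\Bigr)\cos2xs=\mathcal F(x)-\frac1m,\qquad\mathcal F(x)=\Bigl(\frac{\sin mx}{m\sin x}\Bigr)^2.\]
The matrix $(\mathcal F(k_j-k_l))$ has diagonal entries $1$. Since $|k_j-k_l|<\pi/2$, its other entries are at most $\pi^2/(36(j-l)^2)$, and in each row they sum to at most $\pi^4/108<1$. So the equations $\frac12\sum_l\mathcal F(k_j-k_l)c_l=b_j/Q$ have a solution with $c_l=O(M^{-2})$. In particular $\sum_l|c_l|<1$.

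Choose $Q$ positions independently, with probabilities proportional to
\[\frac2m\Bigl(1-\frac sm\Bigr)\Bigl(1+\sum_lc_l\cos2k_ls\Bigr).\]
The numbers $k_j$ and $k_j+k_l$ are bounded away from $0$ and $\pi$. So these weights sum to $1+O(1/m)$, and the mean of $\cos2k_js$ is $b_j/Q+O(1/m)$. The variances of the $|\mathcal J|$ sums add up to at most $QM=M^8$. Hence, with probability at least $3/4$, every sum is within $2M^4$ of its mean. The probability that a chosen position is repeated or already used is $O(Q^2L/m)=o(1)$.
\qed

Let $r_j(h)=\Phi(\lambda_j)+\Xi_h(\lambda_j)-j\pi$, evaluated once all stages before $h$ are complete. We maintain the inequalities
\[|r_j(h)|\le M^5\rho(\lambda_j)^{2h}\qquad(j\in\mathcal J).\]
They hold for $h=h_0$, because $r_j(h_0)=O(M^{-16})$ and $\rho^{2h_0}\ge\rho_0^{4h_0}\asymp M^{-20}$. If stage $h$ uses the set $\mathcal S$, then \eqref{eq:effect} gives
\[r_j(h+1)=r_j(h)-\frac{\zeta_h(\lambda_j)}2\Bigl(\sum_{s\in\mathcal S}\cos2k_js+O(M^4)\Bigr).\]
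Take $\mathcal S$ from Claim \ref{claim}, with $b_j=2r_j(h)/\zeta_h(\lambda_j)$. Then $r_j(h+1)=O(M^4)\rho(\lambda_j)^{2h}$, which gives the next inequality since $M$ is large.

At the end, $|\Phi(\lambda_j)-j\pi|\le M^5\rho_0^{2L}\le2^{-L}$. If $\lambda\in\Omega$ and $\Phi(\lambda)=j\pi$, then $j\in\mathcal J$. Since $\Phi'\le-1$, it follows that $|\lambda-\lambda_j|\le2^{-L}$. This proves (a).
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{main:exp}.}
Form an \emph{arm} by extending the spine of $X(F)$ by $d$ vertices. Choose their types by Lemma \ref{lem:tune}, with $\Psi_0=T_Fe_1$ and with $\Lambda$ the set of odd multiples of $\pi/t$. Lemma \ref{lem:filter}(c) allows this. Let $\Psi$ be the final vector of the principal solution along the arm. By Lemma \ref{lem:tune}(b), the vector
\[\tilde\Psi=\pmat{\lambda&-2\\1&0}\Psi\]
satisfies $\nu(\tilde\Psi)=O(d)$. So we can apply Lemma \ref{lem:tune} again, with $\Psi_0=\tilde\Psi$, with $m$ a large constant multiple of $d$, and with $\Lambda$ the set of even multiples of $\pi/t$. Call the resulting tree the \emph{tail}.

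Take two arms, with first vertices $u$ and $v$. Join their last spine vertices, and the first spine vertex of the tail, to a new vertex $o$. This tree has maximum degree at most $R+2$ and $O(dL)$ vertices, and $u$ and $v$ are at distance more than $d$.

Choose an orthonormal basis of eigenvectors $f$, each symmetric or skew under the exchange of the arms. Then
\[U(t)_{u,v}=\sum_f\pm e^{it\theta_f}f(u)^2,\qquad\sum_ff(u)^2=1,\]
where the sign is positive for the symmetric vectors. If $\theta_f=0$, then $f(u)=0$, because $u$ is adjacent to a leaf. For any other eigenvalue with $|\theta_f|\notin\Omega$, Lemma \ref{lem:filter}(b) gives $f(u)^2\le d^24^{-L}$.

Suppose that $\theta_f\in\Omega$ and $f(u)\ne0$. Along the first arm, $f$ is a multiple of the principal solution. If $f$ is skew, then it vanishes at $o$, so $\theta_f$ is within $2^{-L}$ of an odd multiple of $\pi/t$. If $f$ is symmetric, then the eigenvalue equation at $o$ shows that $f$ enters the tail as a multiple of $\tilde\Psi$. So $\theta_f$ is within $2^{-L}$ of an even multiple of $\pi/t$. In both cases $\pm e^{it\theta_f}=1+O(t2^{-L})$. The same holds when $-\theta_f\in\Omega$, since changing signs on one colour class commutes with the exchange of the arms. Therefore
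\[|1-U(t)_{u,v}|=O(t2^{-L}+d^3L4^{-L}),\]
which is at most $\exp(-d^{\delta/2})$ for large $d$.
\qed

\section{Lower bounds}\label{sec:lower}

Part (a) of Theorem \ref{main:lower} is a standard commutator estimate. Part (b) is a quantitative form of Godsil's argument \cite{Godsil} that perfect state transfer at long distance needs large degree.

\medskip
\noindent\emph{Proof of Theorem \ref{main:lower}.}
(a) Let $P$ be the diagonal matrix whose entry at $w$ is the distance from $u$ to the vertex of the $uv$-path nearest to $w$. The non-zero entries of $AP-PA$ are $\pm1$ and lie on the edges of that path, so $\|AP-PA\|\le2$. Hence $\langle U(t)e_u,PU(t)e_u\rangle\le2t$. The left side is at least $d|U(t)_{u,v}|^2$.

(b) Here implied constants depend only on $\Delta$. Let $\epsilon$ be the error, and suppose that $\epsilon<\exp(-C(t+1)^4)$ with $C$ large. Since $|U(t)_{u,v}|\le\Delta t$, we have $t\ge1/(2\Delta)$. Let $\mathcal E$ be the set of eigenvalues with $w_\theta=(E_\theta)_{u,u}>0$. It is closed under algebraic conjugation.

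If $\gamma$ is the phase of $U(t)_{u,v}$, then $\|U(t)e_u-\gamma e_v\|^2=\|U(t)e_v-\gamma e_u\|^2=2\epsilon$. Hence $\|U(2t)e_u-\gamma^2e_u\|^2\le8\epsilon$. Let $\hat\theta=\alpha+\pi m_\theta/t$, with $\alpha$ fixed and $m_\theta\in\ints$, be a solution of $e^{2itx}=\gamma^2$ nearest to $\theta$. Then
\begin{equation}\label{eq:near}
\sum_{\theta\in\mathcal E}w_\theta(\theta-\hat\theta)^2=O(\epsilon).
\end{equation}
There are $n=O(t)$ distinct numbers $\hat\theta$, all of size $O(1)$. If $p$ is the monic polynomial with these zeros, then $\|p(A)e_u\|^2\le e^{O(n)}\epsilon$. So the Gram determinant of $e_u,Ae_u,\dots,A^ne_u$ is at most $e^{O(n^2)}\epsilon<1$. It is an integer, so it is zero, and $N=|\mathcal E|\le n$.

The Gram determinant of $e_u,\dots,A^{N-1}e_u$ is a positive integer, and it equals $\prod_\theta w_\theta\prod_{\theta<\theta'}(\theta-\theta')^2$. Thus $w_\theta\ge e^{-O(t^2)}$, and \eqref{eq:near} gives $|\theta-\hat\theta|\le e^{O(t^2)}\sqrt\epsilon$ for all $\theta\in\mathcal E$.

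Let $\theta_1$ and $\theta_2$ be the largest and smallest elements of $\mathcal E$. The distribution $(w_\theta)$ has variance at least $1$, so $\theta_1-\theta_2\ge2$ and $m_{\theta_1}\ne m_{\theta_2}$. For $\theta\in\mathcal E$, consider the algebraic integer
\[(m_{\theta_1}-m_{\theta_2})(\theta-\theta_2)-(m_\theta-m_{\theta_2})(\theta_1-\theta_2).\]
Its absolute value is at most $e^{O(t^2)}\sqrt\epsilon$, and it has at most $N^3$ conjugates, each of size $O(t)$. So its norm has absolute value less than $1$, and it is zero.

Hence all differences of elements of $\mathcal E$ are rational multiples of $\theta_1-\theta_2$. An automorphism of the splitting field multiplies $\theta_1-\theta_2$ by a rational number, which must be $\pm1$ since the automorphism has finite order. So the square of each difference is an integer, and $N\le2\Delta+1$. But $e_u,\dots,A^de_u$ are linearly independent, so $N\ge d+1$. This contradicts $d>2\Delta$.
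\qed

\section{Conclusion and Open Problems}

The known obstructions to state transfer in unweighted graphs concern exact equality. Once any fixed error is allowed, trees of degree three transfer states with linear size and in linear time, and the only perturbation needed is the deletion of a few leaves.

Our proof of Theorem \ref{main:linear} uses compactness, and does not say how large $d$ must be in terms of $\epsilon$. Theorem \ref{main:exp} is quantitative, but it loses a factor $d^\eta$ and needs larger degree. We do not know whether time $O(d+\log^C(1/\epsilon))$ is possible in bounded degree. The best exponent of $\log(1/\epsilon)$ is also unknown.

For trees of maximum degree three, the least time per unit distance at which the error can tend to zero lies between $1/2$ and $3/\sqrt5$. It would be interesting to determine it, and to know whether there is an analogue of Theorem \ref{main:linear} for the Laplacian.

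\end{document}
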